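\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title{Distinguished unipotent elements and irreducibility in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group in odd characteristic $p$, and let $X$ be a connected reductive subgroup containing a distinguished unipotent element $u$ of $G$. Korhonen (J. Group Theory, 2018) proved that $X$ lies in no proper parabolic subgroup when $u$ has order $p$. We remove the hypothesis on the order of $u$. The conclusion always holds for $p\ge5$. For $p=3$ we determine all exceptions: they occur in orthogonal groups, and each is built from Korhonen's subgroup $F_4<\SO_{27}$.
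\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p>0$. Following Serre, a closed subgroup is \emph{$G$-irreducible} if no proper parabolic subgroup contains it. It is \emph{$G$-completely reducible} ($G$-cr) if it lies in a Levi factor of each parabolic subgroup containing it. A unipotent element is \emph{distinguished} if every torus centralizing it is central.

This paper asks when a connected reductive subgroup $X$ containing a distinguished unipotent element $u$ of $G$ must be $G$-irreducible. Testerman and Zalesski \cite{TZ} showed that this is so when $u$ is regular; see \cite{MT,BMR22} for extensions to disconnected subgroups. Korhonen treated elements of order $p$.

\begin{theorem}[{\cite[Theorem 1.3]{Kor}}]\label{orderp}
If $u$ has order $p$ and $(G,p)\neq(C_2,2)$, then $X$ is $G$-irreducible.
\end{theorem}

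Bate, B\"ohm, Martin and R\"ohrle \cite{BBMR} gave a uniform proof under an extra hypothesis. They also obtained the conclusion for $u$ of any order when $p>\operatorname{rank}G$, where all connected reductive subgroups are $G$-cr. For fixed $p$ these results cover only finitely many $G$, apart from the regular class. Some restriction is needed, as the following example shows. Korhonen remarks that he knows of no other in odd characteristic.

\begin{prop}[{\cite[Proposition 7.1]{Kor}}]\label{F4}
Let $p=3$. Up to conjugacy, $\SO_{27}$ has a unique subgroup of type $F_4$ acting on the natural module as the tilting module $T(\om_4)$. It lies in a proper parabolic subgroup, and its regular unipotent elements have Jordan blocks of sizes $15,9,3$, so are distinguished in $\SO_{27}$.
\end{prop}

Our main result says that this example accounts for every failure in odd characteristic.

\begin{theorem}\label{main}
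Assume that $p$ is odd. Let $X$ be a connected reductive subgroup of $G$ containing a distinguished unipotent element $u$ of $G$. Then $X$ fails to be $G$-irreducible if and only if $p=3$ and, up to isogeny, $G=\SO(V)$ with $V=V_0\perp V_1$ and $X=X_0\times X_1$, where:
\begin{enumerate}
\item[\rm(i)] $\dim V_0=27$, the subgroup $X_0<\SO(V_0)$ is as in Proposition \ref{F4}, and the component of $u$ in $X_0$ is regular;
\item[\rm(ii)] $X_1$ is an $\SO(V_1)$-irreducible subgroup, and the Jordan blocks of $u$ on $V_1$ have distinct odd sizes other than $3,9,15$. Here $V_1=0$ is allowed.
\end{enumerate}
\end{theorem}

\begin{cor}
Suppose that $p\ge5$, or that $p=3$ and $G$ is not of type $B_l$ or $D_l$ with $l\geq13$. Then every connected reductive subgroup containing a distinguished unipotent element of $G$ is $G$-irreducible.
\end{cor}

Bad odd primes are included. We prove nothing for $p=2$, where there are many further exceptions (Remark \ref{two}).

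We now outline the proof. An element of order greater than $p$ lies in no subgroup of type $A_1$, so the reduction used in \cite{Kor,BBMR} is unavailable. For classical $G$ we study a self-dual indecomposable module $V$ on which $u$ has Jordan blocks of distinct sizes (Theorem \ref{modules}). If the largest size is $d$, then $\dim V\le(d+1)^2/4$. Bounds of this kind are used for irreducible modules by Liebeck, Seitz and Testerman \cite{LST} and in Korhonen's thesis \cite{KorT}, and the passage from small dimension to semisimplicity follows the spirit of McNinch \cite{McN98}. Here Frobenius twists are an obstacle, since they prevent us from bounding $d$ by the weights. For $p\geq5$ we remove them by enlarging $X$ (Lemma \ref{untwist}). This leaves a short list of highest weights, which are handled in Section \ref{tilting}.

For exceptional $G$, an induction reduces the problem to one non-$G$-cr subgroup $G_2<E_8$ in characteristic $3$, whose unipotent elements we locate directly. We use the published tables of L\"ubeck \cite{Lub}, Lawther \cite{Law} and Liebeck and Seitz \cite{LS96,LS12}, and state what is taken from them.

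\section{Notation}

From now on $p$ is odd, and modules for algebraic groups are rational and finite-dimensional. In Sections \ref{prelim}--\ref{selfdual}, $H$ is a simply connected simple group of rank $l$ and Coxeter number $h$. We follow Bourbaki for the simple roots $\alpha_i$, the fundamental weights $\om_i$ and the coordinates $\ep_i$. We let $\theta$ be the highest root, except in type $C_l$ with $l\ge3$, where it is the highest short root. For classical $H$, the natural module is $E$ and $n=\dim E$.

The irreducible, Weyl and tilting modules of highest weight $\mu$ are $L(\mu)$, $V(\mu)$ and $T(\mu)$, and $\mu^*$ is the highest weight of $L(\mu)^*$. The $k$th Frobenius twist of $M$ is $M^{[k]}$, and $M_\mu$ is a weight space. We write $\mu=\mu^\circ+p\mu'$ with $\mu^\circ$ restricted. Let $\Pi(\mu)$ be the set of weights of $V(\mu)$, and $N(\mu)=|\Pi(\mu)|$. If $\mu$ is restricted and $(H,p)\neq(G_2,3)$, then $L(\mu)$ has the same set of weights \cite{Pre}, so $\dim L(\mu)\geq N(\mu)$. Put
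\[
b(x)=(x+1)^2/4,\qquad \sigma(\mu)=\langle\mu,2\rho^\vee\rangle,\qquad \beta(\mu)=b(\sigma(\mu)+1),
\]
where $2\rho^\vee$ is the sum of the positive coroots. The same notation is used for semisimple groups.

We use freely the linkage principle and the following facts, valid for odd $p$: the first Frobenius kernel has no self-extensions of irreducible modules, and Frobenius twisting does not change $\Ext^1$ \cite[II.12.9, II.10.17]{Jan}.

For $(H,p)=(G_2,3)$ let $\tau$ be the special isogeny. The irreducible modules of dimension at most $64$ are the $\tau$-twists of $K$, $L(\om_1)$ and $L(2\om_1)$, of dimensions $1,7,27$, and the modules $L(\om_1)^{\tau^i}\otimes L(\om_1)^{\tau^j}$ with $i<j$. Among these, $H^1\neq0$ only for the last, with $j=i+1$ \cite{Sin}.

A Jordan block of size $m$ is denoted by $J_m$. A unipotent or nilpotent operator is \emph{multiplicity-free} if its blocks have distinct sizes, and we apply the same word to the space on which it acts. A \emph{form} is a symmetric or alternating bilinear form.

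\section{Preliminaries on unipotent elements}\label{prelim}

A unipotent element of $\Sp(V)$ or $\SO(V)$ is distinguished if and only if it is multiplicity-free \cite[Proposition 3.5]{LS12}. A self-dual indecomposable module has a non-degenerate invariant form: its endomorphism ring is local, so the symmetric or the skew part of an isomorphism with its dual is again an isomorphism.

\begin{lemma}\label{bound}
Let a group $\Gamma$ preserve a non-degenerate form on $V$, and let $u\in\Gamma$ be unipotent and multiplicity-free, with largest block $J_d$. Then $\dim V\le b(d)$. The indecomposable summands of the $\Gamma$-module $V$ are self-dual, pairwise non-isomorphic and non-degenerate.
\end{lemma}

\begin{proof}
The block sizes all have the same parity, which gives the bound. A summand and its dual have the same Jordan form, so the rest follows from the Krull--Schmidt theorem.
\end{proof}

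\begin{lemma}\label{tensor}
Let $A,B$ be non-zero $K[u]$-modules with $A\otimes B$ multiplicity-free. Then $A$ and $B$ are multiplicity-free. If $A$ has a block of size divisible by $p$, then $\dim B=1$.
\end{lemma}

\begin{proof}
The first claim is clear. The module $J_{pk}\otimes B$ is induced from the $K[u^p]$-module $J_k\otimes B$, so $u^p$ is multiplicity-free on $B$. But $u^p$ has a repeated block on $J_m$ for every $m\geq2$, as $p\ge3$.
\end{proof}

If $U_i$ is generated by the root subgroups of height at least $i$, then $p$th powers of elements of $U_i$ lie in $U_{pi}$. Also $\sigma$ takes the value $2h-2$ on the highest root. Hence, for a unipotent element of $H$ of order $q>1$ and a dominant weight $\mu\ne0$,
\begin{equation}\label{order}
q/p\le h-1\le\sigma(\mu).
\end{equation}
When $p=3$, the unipotent elements of order $27$ in $F_4$ and $E_6$ are the regular ones, and by \cite{Law} their block sizes are as follows.
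\begin{equation}\label{lawther}
\begin{array}{ll}
F_4\text{ on }V(\om_4):\ 15,9,2;&F_4\text{ on }V(\om_1)=L(\om_1):\ 19,15,9,9;\\
E_6\text{ on }V(\om_2):\ 19,15,15,9,9,9,2.
\end{array}
\end{equation}

\begin{lemma}\label{split}
Let $T$ carry a non-degenerate symmetric form, and let $x$ be a nilpotent operator whose adjoint is $x$ times a unit of $K[x]$. Let $0\ne z\in\ker x$, and take $s$ maximal with $z\in x^{s-1}T$. Then there is an $x$-stable decomposition $T=T'\perp T''$ with $z\in T''$ and $T''\cong J_s$ or $J_s\oplus J_s$.
\end{lemma}

\begin{proof}
Write $z=x^{s-1}w$. If $(w,z)\ne0$, take $T''=K[x]w$. Otherwise, since $z\notin x^sT=(\ker x^s)^\perp$, there is $w'\in\ker x^s$ with $(w',z)\ne0$. The pairing $(\,\cdot\,,x^{s-1}\,\cdot\,)$ is non-degenerate on $\langle w,w'\rangle$, so we can take $T''=K[x]w\oplus K[x]w'$.
\end{proof}

\section{Tilting modules of small highest weight}\label{tilting}

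Call $(H,\mu)$ a \emph{standard pair} if $p\mid n$ and it is one of
\[
(\SL_n,\om_1+\om_{n-1}),\qquad(\Sp_n,\om_2),\qquad(\Spin_n,2\ep_1).
\]
Then $T(\mu)$ is $E\otimes E^*$, $\Lambda^2E$ or $S^2E$, respectively. It is uniserial with factors $K,L(\mu),K$, it has a non-degenerate invariant symmetric form, and $V(\mu)=z^\perp$ for a fixed vector $z$. The same holds for $(F_4,\om_4)$ and $(E_6,\om_2)$ when $p=3$ \cite[Lemma 4.2]{Kor}.

\begin{prop}\label{core}
Let $(H,\mu)$ be a standard pair and $u\in H$ distinguished of order greater than $p$; or let $p=3$, let $(H,\mu)$ be $(F_4,\om_4)$ or $(E_6,\om_2)$, and let $u$ be regular. Then $V(\mu)$ has a non-degenerate $u$-stable subspace $T'$ such that either $T'$ is not multiplicity-free, or $p=3$, $u$ is regular, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $H=C_3$, $T'\cong J_9$ and $T(\mu)\cong T'\oplus J_3\oplus J_3$;
\item[\rm(b)] $H=F_4$, $T'\cong J_{15}\oplus J_9$ and $T(\mu)\cong T'\oplus J_3$.
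\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{split} to $T=T(\mu)$, $u-1$ and $z$. Then $V(\mu)=T'\oplus(T''\cap z^\perp)$, and the second summand is $J_{s-1}$ or $J_s\oplus J_{s-1}$. Together with \eqref{lawther} and Proposition \ref{F4}, this settles $E_6$ and $F_4$.

Now let $(H,\mu)$ be standard, and assume that $T'$ is multiplicity-free. As in \cite{McN02}, we pass to a nilpotent element. Write $u=(1+c)/(1-c)$ on $E$, and let $e$ be the Lie algebra action of $c$ on $T$. With $c_1,c_2$ the actions of $c$ on the two tensor factors,
\[
u\otimes u-1=2(c_1+c_2)(1-c_1)^{-1}(1-c_2)^{-1}.
\]
So $u-1$ and $e$ have the same Jordan form on $T$ and give the same $s$.

Let $m_1>\dots>m_t$ be the block sizes on $E$; here $m_1>p$, and $t=1$ in type $A$. Grade $E$ by placing $J_m$ in degrees $1-m,3-m,\dots,m-1$, compatibly with the form if there is one. Then $T$ is graded, $e$ has degree $2$ and $z$ has degree $0$. Call a graded block \emph{centred} if its degrees are symmetric about $0$.

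Repeat the proof of Lemma \ref{split} for $e$, with $w$ of degree $2-2s$ and $w'$ of degree $0$. We have $(w,z)=0$, by degree if $s>1$ and because $p\mid n$ if $s=1$. We obtain a graded decomposition $T=T_e'\perp T_e''$, where $T_e''\cong J_s\oplus J_s$ has the graded dimension of the centred module $J_{2s-1}\oplus J_1$. The Jordan form of $T_e'$ is part of that of $T'$, so it is multiplicity-free. Non-centred blocks of $T_e'$ would occur in dual pairs, so all its blocks are centred, and their sizes are determined by the graded dimension. Let $T^0$ be the Jordan form given by the Clebsch--Gordan formulas of characteristic zero. We conclude:
\begin{center}
($*$)\quad $T_e'$ is multiplicity-free, and is $T^0$ with one $J_1$ and one $J_{2s-1}$ deleted.
\end{center}
The summand $J_{m_i}$ of $E$ contributes to $T^0$ the sizes $1,3,\dots,2m_i-1$, or $1,5,\dots,2m_i-3$, or $1,5,\dots,2m_i-1$, in the linear, symplectic and orthogonal cases. For $i<j$, the product $J_{m_i}\otimes J_{m_j}$ contributes $m_i-m_j+1,m_i-m_j+3,\dots,m_i+m_j-1$.

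Suppose that $p$ divides every $m_i$. Then $E$ is induced from $\langle u^p\rangle$, so all block sizes of $T$ are divisible by $p$. At most one of three consecutive terms of the progression for $m_1$ is divisible by $p$, so by ($*$) that progression has at most three terms. Since $m_1\ge2p$, this forces $p=3$, $H=\Sp_6$ and $E=J_6$. Then ($*$) gives $s=3$ and $T\cong J_9\oplus J_3\oplus J_3$, and a non-degenerate $J_9$ inside $T'$ satisfies (a).

Suppose that some $m_i$ is prime to $p$, so that $t\ge2$. The component of $z$ belonging to $J_{m_i}$ is killed by $e$ and is not orthogonal to $z$. Thus $s=1$, and no size greater than $1$ is repeated in $T^0$. In the symplectic case one of $m_1\pm1$ occurs in both $\Lambda^2J_{m_1}$ and $J_{m_1}\otimes J_{m_2}$, a contradiction. In the orthogonal case the size $5$ is repeated unless $E=J_a\oplus J_1$, and then the size $a$ is repeated unless $a\equiv3\pmod 4$. Moreover $p\mid a+1$.

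It remains to exclude this case. As $s=1$, all blocks of $T$ are centred. So on the summand $S^2J_a$, the operator $e^j$ is injective in degree $-j$ for all $j\geq 0$. Identify $S^2J_a$ with the symmetric elements of $K[x,y]/(x^a,y^a)$, and $e$ with $x+y$. Since $e^{2a-2}\neq0$, the number $\binom{2a-2}{a-1}$ is prime to $p$, so every $p$-adic digit of $a-1$ is at most $(p-1)/2$. The last digit is $p-2$, so $p=3$. If all digits are $1$, then $a=(3^k+1)/2$, which is never $3$ modulo $4$. Otherwise $a=Qm+r$ with $Q$ a power of $3$, $m\ge1$ and $2r+2\le Q$. The non-zero element $(xy)^r$ has degree $-(2a-2-4r)$ and is killed by $e^{Q(2m-1)}=(x^Q+y^Q)^{2m-1}$. But $2a-2-4r\ge Q(2m-1)$, a contradiction.
\end{proof}

\section{Representations of small dimension}\label{small}

In this section $q$ is a power of $p$ with $p\le q/p<h$. In particular $q\le(h-1)^2$.

\begin{lemma}\label{count}
Let $\mu$ be dominant and $k=\langle\mu,\theta^\vee\rangle$.
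\begin{enumerate}
\item[\rm(i)] In type $A_l$ we have $N(\mu)\ge\binom{l+k}{k}$.
\item[\rm(ii)] If $H$ is not of type $A$, $l\ge4$ and $k\ge p-1$, then $N(\mu)\ge b(p^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\Pi(\mu)$ contains a sum of $k$ finite sets, each affinely spanning $\mathbb R^l$. For finite sets $S,A$ and the projection $\pi$ along a difference of two points of $A$, counting in each fibre gives $|S+A|\ge|S|+|\pi(S+A)|$. Induction on $k$ and $l$ gives the bound.

(ii) The root $\theta$ lies in a subsystem $D_4$, so we may assume that $H=D_4$. Put $m=(p-1)/2$. By triality we may assume that $\mu$ has integer coordinates, and then it dominates $(m,m,0,0)$ or $(m,m,1,0)$. The weights of the first are the points $x\in\mathbb Z^4\cap[-m,m]^4$ with $\sum|x_i|$ even and at most $2m$. Their number is $(2m^2+2m+1)^2=b(p^2)$, a crystal ball number of the lattice $D_4$ \cite{CS}. The weights of the second are the points of the same box with $\sum|x_i|$ odd and at most $2m+1$. The box with one corner removed can be split into pairs of adjacent points, and this injects the first set into the second.
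\end{proof}

\begin{lemma}\label{digits}
Assume $p\ge5$. Let $\mu$ be restricted, with $\dim L(\mu)<b(q)$ and $\langle\mu,\theta^\vee\rangle\ge p-1$. Then $p=5$, $q=25$, and $\mu$ is one of the following, with $\dim L(\mu)$ in brackets:
\[
\begin{array}{ll}
A_5:\ 4\om_1,\,4\om_5\ (126);&G_2:\ 2\om_2\ (77),\ \om_1+2\om_2\ (97);\\
B_3:\ 2\om_2\ (141);&C_3:\ \om_2+\om_3\ (62),\ 2\om_3\ (63),\ 2\om_2\ (90),\ 4\om_1\ (126).
\end{array}
\]
\end{lemma}

\begin{proof}
If $q=p^2$, then Lemma \ref{count} leaves only $p=5$ and the four types listed, for which we use \cite{Lub}. If $q\ge p^3$, then $h>p^2$ and $b(q)<h^3/4$. In type $A$ we have $N(\mu)\ge\binom{h+3}{4}>h^3/4$. In types $B,C,D$ we have $l\ge13$, and $\Pi(\mu)$ contains the orbit of $(1^4,0,\dots)$, $(1^5,0,\dots)$ or $(\frac32,\frac12,\dots,\pm\frac12)$. Each has size greater than $2l^3\ge h^3/4$. The only other case is $H=E_8$, $q=125$, which is excluded by \cite{Lub}.
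\end{proof}

\begin{prop}\label{weyl}
Assume $p\ge5$. Let $\mu$ be restricted, with $2\mu$ in the root lattice, $V(\mu)$ reducible and $\dim L(\mu)<\min\{b(q),\beta(\mu)\}$. Then either $(H,\mu)$ is a standard pair and $\dim L(\mu)>\beta(\mu)/2$, or $p=5$, $q=25$ and we are in the following table, where the radical of $V(\mu)$ is irreducible.
\[
\begin{array}{c|cccc}
(H,\mu)&(G_2,\om_1+2\om_2)&(B_3,\om_2+\om_3)&(C_3,\om_2+\om_3)&(C_3,2\om_3)\\\hline
\dim L(\mu)&97&64&62&63\\
\dim\operatorname{rad}V(\mu)&189&48&64&21\\
\beta(\mu)&196&81&361/4&100
\end{array}
\]
\end{prop}

\begin{proof}
For standard pairs the inequality follows from $\dim L(\mu)=\dim T(\mu)-2$. The tables in \cite{Lub} list all restricted irreducible modules up to an explicit dimension. That dimension exceeds $b(q)$ for $A_l$ with $l\le10$, for $B_l,C_l$ with $l\le6$, for $D_l$ with $l\le7$, and for exceptional $H$ unless $(H,p)=(E_8,29)$. It is at least $5000$ for $B_7,C_7$, and $10^5$ for $E_8$. Within these ranges the result is read from the tables. Outside them we show that $N(\mu)\ge\min\{b(q),\beta(\mu)\}$ for non-standard pairs.

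\emph{Type $E_8$.} Here $\sigma(\mu)\le46\langle\mu,\theta^\vee\rangle$, so $\beta(\mu)>10^5$ implies $\langle\mu,\theta^\vee\rangle\ge14$. Lemma \ref{count}(i), applied to a subsystem $A_8$, gives $N(\mu)\ge\binom{22}{8}>b(29^2)$.

\emph{Type $A_{n-1}$, $n\ge12$.} Suppose that $\mu$ is in the coset of $\om_r$ with $n=2r$. It is not minuscule, so it dominates $\om_1+\om_{r-1}$ or its dual, and $N(\mu)\ge n\binom{n-1}{r-2}>b((n-1)^2)$. Otherwise $\mu$ is an integer vector with sum $0$. Let $k$ be the sum of its positive entries, so that $\sigma(\mu)\le2k(n-1)$. For $k=1$ the pair is standard. For $k=2$ we have $N(\mu)\ge\binom n2\binom{n-2}2\ge\beta(\mu)$, and for $k\ge3$ we have $N(\mu)\ge\binom n3\binom{n-3}3>b((n-1)^2)$.

\emph{Types $B_l,C_l,D_l$, $l\ge8$.} Here $b(q)\le(2l^2-2l+1)^2$, and we may assume that the coordinates of $\mu$ are non-negative. Suppose first that they are integers with sum $k$, so that $\beta(\mu)\le(lk+1)^2$.

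If $\mu=(1^k,0,\dots)$, then reducibility of $V(\mu)$ forces type $C$, with $k\geq2$ and $\sigma(\mu)=k(2l-k)$. The case $k=2$ is standard. For $k=3$ we have $N(\mu)=8\binom l3+2l\ge\beta(\mu)$, and for $k\ge4$ we have $N(\mu)\ge16\binom l4\ge b(l^2+1)\ge\beta(\mu)$.

If the first coordinate is at least $2$, then $k=2$ is again standard. The set $\Pi(\mu)$ contains the orbit of $(2,1^j,0,\dots)$, of size $w_j=2^{j+1}l\binom{l-1}{j}$, whenever $j\le\min\{k,l\}-2$ and $j\equiv k\pmod2$. For $k=3$ we get $N(\mu)\ge w_1+8\binom l3\ge(3l+1)^2$. For $k=4,5,6$ we get $N(\mu)\ge w_{k-2}\ge(lk+1)^2$. For $k\ge7$ we get $N(\mu)\ge\min\{w_3+w_5,w_4+w_6\}>b(q)$.

Now let the coordinates be half-integers with sum $l/2+k$, where $k\ge1$. Then $\sigma(\mu)\le2lk+l(l+1)/2$. Counting weights with coordinates $\pm\frac12,\pm\frac32$ gives $N(\mu)\ge2^{l-1}\sum_{j\le\min\{k,4\}}\binom lj$. This exceeds $\beta(\mu)$ for $k\le3$ and $b(q)$ for $k\ge4$.

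\emph{Types $B_7,C_7$.} Here $b(q)\le7225$, and we may assume that $\beta(\mu)>5000$. In the half-integral case $k\ge8$ and $N(\mu)\ge2^7\cdot99$. In the integral case $k\ge10$, so $\Pi(\mu)$ contains the orbit of $(2^3,1^3,0)$, or the orbits of $(2^2,1^4,0)$ and $(2,1^4,0^2)$. Either way $N(\mu)\ge8960$.
\end{proof}

For $p=3$ we have $b(q)\le(3h-2)^2/4$, and all that we need is covered by the tables and Theorem 5.1 of \cite{Lub}. We record it as follows.

\begin{lemma}\label{three}
Assume that $p=3$ and $H\ne G_2$. Let $\mu\neq0$ and $\dim L(\mu)\le b(q)-2$.
\begin{enumerate}
\item[\rm(i)] If $\mu$ is restricted and $V(\mu)$ is reducible, then $(H,\mu)$ is standard, or is $(F_4,\om_4)$ or $(E_6,\om_2)$, or one of the following holds: $q=9$, $H=A_3$, and $L(\mu)$ is $16$-dimensional and not self-dual; or $q=27$, $H=C_5$, and $V(\mu)$ has factors of dimensions $121,44$ $(\mu=\om_4)$ or $122,10$ $(\mu=\om_5)$.
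\item[\rm(ii)] If $\mu^\circ$ has non-zero coefficients at two adjacent nodes, then $q=9$ and $\dim L(\mu)=16$.
\item[\rm(iii)] If $\mu^\circ\neq0\neq\mu'$, then either $q=9$, $H$ is $A_3$ or $C_2$ and $\dim L(\mu)\in\{16,20\}$; or $q\ge27$, $H$ is classical, and $L(\mu)=E'\otimes E''^{[k]}$ with $E',E''\in\{E,E^*\}$.
\item[\rm(iv)] If $q\ge27$, $H$ is of type $B$, $C$ or $D$, $\mu$ is restricted and $\dim L(\mu)\le b(q)/2$, then $\mu$ is $\ep_1$, $2\ep_1$, $\ep_1+\ep_2$ or a spin weight.
\end{enumerate}
\end{lemma}

The last two lemmas of this section concern extensions that involve Frobenius twists.

\begin{lemma}\label{ext}
Assume $(H,p)\ne(G_2,3)$. Let $M$ be a non-split extension with submodule $L(\nu)$ and quotient $L(\mu)$, where $\nu\prec\mu$. If $\nu^\circ=\mu^\circ$, then $\Ext^1_H(L(\mu'),L(\nu'))\ne0$. If $\nu^\circ\ne\mu^\circ$, then the $\Lie(H)$-submodule $M_0$ generated by $M_\mu$ contains $L(\nu)_\nu$, and with $\xi=\nu-p\mu'$ we have
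\[
1+\dim L(\mu^\circ)_\xi\le\sum_{i=1}^l\dim L(\mu^\circ)_{\xi+\alpha_i}.
\]
In particular, if $\mu^\circ=0\neq\nu^\circ$, then $\nu=\mu-\alpha_i$ for some $i$.
\end{lemma}

\begin{proof}
If $\nu^\circ=\mu^\circ$, then $M$ is semisimple for the Frobenius kernel, so $M\cong L(\mu^\circ)\otimes M'^{[1]}$ with $M'$ non-split. Suppose that $\nu^\circ\ne\mu^\circ$. The image of $M_0$ in $L(\mu)$ is $L(\mu^\circ)$, with weights shifted by $p\mu'$. If $M_0\cap L(\nu)=0$, then the $L(\mu^\circ)$-isotypic part of the $\Lie(H)$-socle is an $H$-stable complement to $L(\nu)$. So $M_0\cap L(\nu)\neq0$. It is stable under the Borel subgroup, so it contains $L(\nu)_\nu$. Finally $(M_0)_\nu=\sum_if_i(M_0)_{\nu+\alpha_i}$, where the $f_i$ are the negative simple root vectors, and no $\nu+\alpha_i$ is a weight of $L(\nu)$.
\end{proof}

\begin{lemma}\label{untwist}
Assume that $p\ge5$ and $h>5$. Let $\varphi:H\to\GL(V)$ be a representation whose composition factors $L(\mu)$ all satisfy $\langle\mu^\circ,\theta^\vee\rangle\le p-2$. Let $A\subseteq\End V$ be the unital algebra generated by $d\varphi(\Lie H)$. Then $\varphi=\varphi_0\varphi_1$ for representations $\varphi_0,\varphi_1$ such that $\varphi_0(H)\subseteq A$, $\varphi_1(H)$ centralizes $A$, and $d\varphi_0=d\varphi$. A non-degenerate form preserved by $\varphi$ is preserved by $\varphi_0$ and $\varphi_1$.
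\end{lemma}

\begin{proof}
Choose a subsystem subgroup $S$ of type $A_2$ with highest root $\theta$. If the root vector $e_\theta$ satisfies $e_\theta^{p-1}\ne0$ on $V$, then $e_\theta^{p-1}\in\End V$ is a highest weight vector for $S$ of weight $(p-1)\theta$. It therefore generates the Steinberg module of $S$. However, each $\Lie(S)$-composition factor of $\End V$ occurs in some $L(\mu^\circ)^*\otimes L(\nu^\circ)$, whose weights pair with $\theta^\vee$ to at most $2p-4$. An $S$-module in which the Steinberg module occurs over $\Lie(S)$ has a weight pairing to at least $2p-2$. Hence $e_\theta^{p-1}=0$. It follows that $e^{p-1}=0$ for every long root vector $e=e_\alpha$; in type $C$, use that $e$ lies in the closure of the orbit of $e_\theta$.

Put $g=\sum_{i<p}t^ie^i/i!\in A^\times$. For $y\in\Lie H$ we have $[e,[e,y]]\in Ke$. Using $e^{p-1}=0$, we get on $V$
\[
gy=\bigl(y+t[e,y]+\tfrac12t^2[e,[e,y]]\bigr)g .
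\]
So the root element $x_\alpha(t)$ acts on $A$ as conjugation by $g$. Long root elements generate $H$, so we obtain a homomorphism $H\to A^\times/Z(A)^\times$. Central extensions of a simply connected semisimple group by a commutative affine group split uniquely \cite[Example 5.1.4]{CGP}. Hence there is a unique lift $\varphi_0:H\to A^\times$, and $\varphi_1=\varphi\varphi_0^{-1}$ centralizes $A$. The map $d\varphi_1=d\varphi-d\varphi_0$ takes values in $Z(A)$, and $\Lie H$ is perfect, so $d\varphi_1=0$. Given an invariant form, the inverse adjoint of $\varphi_0$ is another lift, and so equals $\varphi_0$.
\end{proof}

\section{Self-dual representations with distinct Jordan blocks}\label{selfdual}

The purpose of this section is to prove the following.

\begin{theorem}\label{modules}
Let $X$ be a simply connected semisimple group acting with finite kernel on a self-dual indecomposable module $V$ that is not irreducible. Suppose that some unipotent element $u\in X$ is multiplicity-free on $V$. Then $p=3$, $X=F_4$, $u$ is regular, and $V\cong T(\om_4)^{[k]}$ for some $k\geq0$.
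\end{theorem}

\begin{lemma}\label{top}
Let $Y$ be simply connected semisimple and $Z$ any group. Let $V$ be an indecomposable $(Y\times Z)$-module with a non-degenerate invariant form, and suppose that $V$ is not semisimple for $Y$.
\begin{enumerate}
\item[\rm(i)] The $Y$-composition factors of $V$ are connected by non-split extensions among themselves. The weights lie in one coset of the root lattice, of order at most $2$.
\item[\rm(ii)] Let $\mu$ be a maximal weight. After replacing $\mu$ by $\mu^*$ if necessary, the $Y$-module $M$ generated by $V_\mu$ is not semisimple. If $L(\nu)$ is a composition factor of its radical, then $V$ has the composition factors $L(\mu),L(\nu),L(\nu)^*$, counted with multiplicity, and also $L(\mu^*)$ if $\mu^*\ne\mu$.
\item[\rm(iii)] Let $\eta=\eta^*$, and suppose that the weight space $B=V_{p^k\eta}$ is the image of the highest weight space under a $(Y\times Z)$-homomorphism $V(\eta)^{[k]}\otimes B\to V$. If $T'\subseteq V(\eta)^{[k]}$ is non-degenerate for the invariant form, then $T'\otimes B$ embeds in $V$ as a non-degenerate subspace.
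\end{enumerate}
\end{lemma}

\begin{proof}
(i) A partition of the composition factors with no extensions between the parts gives a canonical, hence $Z$-stable, decomposition of $V$. The coset has order at most $2$ by self-duality.

(ii) Let $M^+$ be generated by $V_\mu+V_{\mu^*}$, and let $R$ be its largest submodule having neither weight. Then $M^+/R$ is semisimple. Since $M^+$ contains $V_{-\mu}$ and $V_{-\mu^*}$, we have $R=M^+\cap(M^+)^\perp$. If $R=0$, then $M^+$ is a direct summand, so $V=M^+$ is semisimple. Thus $R\ne0$. The claims follow from $M^+\subseteq R^\perp$ and $V/R^\perp\cong R^*$.

(iii) The Weyl module $V(\eta)$ has a unique invariant bilinear form up to scalars. So the form of $V$ pulls back to the tensor product of this form with a bilinear form on $B$. The latter is non-degenerate, because $V_{p^k\eta}$ and $V_{-p^k\eta}$ are dually paired.
\end{proof}

The next lemma contains most of the work for $p=3$.

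\begin{lemma}\label{charthree}
Assume $p=3$. Let $V$ be as in Lemma \ref{top}, with $Y=H$ simple and $Z$ either semisimple or a cyclic $3$-group. Suppose that $u=vy$ is multiplicity-free on $V$, where $v\in H$ is distinguished of order $q\ge9$, and $y\in Z$ satisfies $y^q=1$. Then $(H,\mu,v)$ is as in case {\rm(a)} or {\rm(b)} of Proposition \ref{core} for some $\mu$. As an $H$-module, $V=T(\mu)^{[k]}\perp W$ with $W$ trivial, and $Z$ fixes the subspace $T'$ pointwise.
\end{lemma}

\begin{proof}
We have $\dim V\le b(q)$. Suppose first that $H=G_2$, so that $q=9$ and $v$ is regular. By Lemma \ref{top} and the facts on $G_2$ in Section 2, $V$ has exactly three composition factors, each of dimension $7$. Up to a $\tau$-twist, $V$ is an extension with submodule $V(\om_2)$ and quotient $V(\om_1)$. Being self-dual, it is tilting, and so is $\Lambda^2L(\om_1)$ by its character. Now $y-1$ is a nilpotent endomorphism of a module of length three, so $u^3=v^3$. This element acts on $L(\om_1)$ as $J_3\oplus J_2\oplus J_2$, so has six blocks $J_3$ on $V$. Thus $(u-1)^6$ has rank $6$. But the block sizes of $u$ are distinct, of one parity and at most $9$, so this rank is at most $4$. Hence $H\ne G_2$.

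Take a maximal weight as in Lemma \ref{top}(ii), and let $B$ be its weight space. Write the module generated by $B$ as $M^{[k]}$ with $k$ maximal, and let $\mu$ be the highest weight of $M$. Each composition factor $L(\nu)$ of the radical of $M$ satisfies
\begin{equation}\label{twice}
\dim L(\mu)+2\dim L(\nu)\le b(q),
\end{equation}
and the first term can be doubled if $\mu\ne\mu^*$.

If $\mu^\circ=0$, then by the choice of $k$ some $f_i$ is non-zero on $M_\mu$. Its image consists of highest weight vectors, so we can take $\nu=\mu-\alpha_i$. This contradicts \eqref{twice} and Lemma \ref{three}(ii).

Suppose that $\mu^\circ\ne0\ne\mu'$, and choose $\nu$ so that there is an extension as in Lemma \ref{ext}. We use Lemma \ref{three}(iii). If $q=9$, then \eqref{twice} and Lemma \ref{top}(i) leave only $H=C_2$, $\mu^\circ=\om_1$ and $\nu=0$, which Lemma \ref{ext} excludes. So $q\ge27$, $n\ge10$ and $\dim L(\mu)=n^2$. As $b(q)<9n^2/4$, we have $\dim L(\nu)<n^2$, so $L(\nu)$ is a twist of a restricted module. Twists of $E$ and $E^*$ have no first cohomology, so $\nu^\circ\ne\mu^\circ$. By Lemma \ref{ext}, $\xi=\nu-3\mu'$ is a weight of $L(\mu^\circ)$ minus a simple root.

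In type $A$ we have $\mu\ne\mu^*$, so $\dim L(\nu)<n^2/8$, and $L(\nu)$ is trivial or a twist of $E$ or $E^*$. The coordinate sum of $\nu$ is then zero or odd, while that of $3\mu'+\xi$ is non-zero and even. This is impossible, as too few coordinates are involved for the relation $\sum\ep_i=0$ to intervene.

In the other types $\mu=(3^j+1)\ep_1$ with $j\geq1$, and Lemma \ref{three}(iv) leaves $\xi\in\{0,-\ep_1,\ep_2-2\ep_1\}$. In the first two cases $\xi$ is a weight of $E$ and only one $\xi+\alpha_i$ is a weight of $E$, contradicting Lemma \ref{ext}. In the third case $j=1$ and $\nu=\ep_1+\ep_2$, and $L(\nu)_\nu$ is spanned by $f_1^2f_2m$, with $m\in M_0$ of weight $3\ep_1-\ep_3$. But $f_1m=0$, because $2\ep_1+\ep_2-\ep_3$ is not a weight of $M_0$. The Serre relation then gives $f_1^2f_2m=0$, a contradiction.

So $\mu$ is restricted, and Lemma \ref{three}(i) applies. The cases $A_3$ and $(C_5,\om_4)$ listed there violate \eqref{twice}. In the case $(C_5,\om_5)$ we have $q=27$ and $142\le\dim V\le196$, and by Lemma \ref{top}(i) the other composition factors are twists of $E$. Lemma \ref{ext} allows no extension between two of these factors with different twists. So $V$ is the $k$th twist of a module whose weights have coordinates in $\{0,\pm1\}$. The element $v$ is regular and $v^9$ is a long root element, so $(v^9-1)^2=0$ on $V$. Also $y^9=1$ on $V$, since $V$ has length at most $8$. Hence $(u-1)^{18}=0$ and $\dim V\le b(18)<142$, a contradiction.

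We are left with the pairs of Proposition \ref{core}; for $F_4$ and $E_6$, the bound on $\dim V$ forces $q=27$. By Lemma \ref{top}(iii), $T'\otimes B$ is a direct summand of $V$ for $u$. By Lemma \ref{tensor}, we are in case (a) or (b) and $\dim B=1$. So $M=V(\mu)$, and $Z$ acts trivially on $M^{[k]}$.

We claim that $H$ acts trivially on $P=(M^{[k]})^\perp$. In case (a), $\dim P\le11$ and its weights are in the root lattice, so this is clear. In case (b), every non-trivial composition factor of $P$ is a twist of $L(\om_4)$ or $L(\om_1)$ \cite{Lub}. Suppose that $P$ has a maximal weight $3^j\eta\neq0$, where $\eta\in\{\om_4,\om_1\}$. It is not a weight of $M^{[k]}$, so $V_{3^j\eta}\subseteq P$. By the argument used for $\mu^\circ=0$, this weight space generates a quotient of $V(\eta)^{[j]}\otimes V_{3^j\eta}$. Now \eqref{lawther} and Lemmas \ref{top}(iii) and \ref{tensor} give a non-degenerate $J_9$ orthogonal to $T'$. This contradiction proves the claim.

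Let $W$ be a complement in $P$ to the one-dimensional radical of the form. Then $W^\perp$ is the $k$th twist of a self-dual module with a Weyl filtration by $V(\mu)$ and $K$. So $W^\perp\cong T(\mu)^{[k]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
Choose a counterexample with $\dim V$ minimal and then $\dim X$ maximal. Write $X=X_1\times\dots\times X_r$ and $u=u_1\cdots u_r$. After removing Frobenius twists, we may assume that each $\Lie X_i$ acts non-trivially. Fix a non-degenerate invariant form on $V$, and let $q$ be the order of $u$.

\medskip\emph{Step 1: first reductions.} Each $u_i$ is distinguished in $X_i$, since $u$ is distinguished in the isometry group. An irreducible submodule of $V$ is totally isotropic, so Theorem \ref{orderp} (which passes to semisimple groups by projection) gives $q>p$.

No $X_i$ acts semisimply. Otherwise $V=A\otimes V'$, where $A$ is a non-trivial irreducible $X_i$-module and $V'$ is self-dual, indecomposable and reducible for the other factors. By Lemma \ref{tensor} and minimality, $p=3$ and $V'$ has a block $J_3$. Lemma \ref{tensor} then gives $\dim A=1$, which is false.

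\medskip\emph{Step 2: the case $p=3$.} Let $u_1$ have order $q$, and apply Lemma \ref{charthree} with $H=X_1$ and $Z=X_2\cdots X_r$. We get $V=T'\perp V_1$, where $T'$ contains a block $J_9$ and $u_1^3=1$ on $V_1$. Suppose that $u_2\cdots u_r$ has order $q'\ge9$, with $u_2$ of order $q'$. Some indecomposable summand of $V_1$ for $X_2\times\langle uu_2^{-1}\rangle$ is not semisimple for $X_2$. By Lemmas \ref{bound} and \ref{charthree} it contains a second $J_9$, a contradiction.

So $u^3=1$ on $V_1$, and $\dim V_1\le4$. This excludes case (a), where $\dim V_1\ge6$. If $r>1$, then Lemma \ref{top}(ii), applied to a summand of $V_1$, gives a non-split extension between a $2$-dimensional irreducible module and $K$. Their weights lie in different cosets, so this is impossible. Thus $X=F_4$ and $V\cong T(\om_4)^{[k]}$, which is not a counterexample. From now on $p\ge5$.

\medskip\emph{Step 3: if $u_i$ has order $q$, then all composition factors of $V$ for $H=X_i$ are restricted.} Suppose first that Lemma \ref{untwist} applies. If $\varphi_1$ is non-trivial, let $H\times X$ act on $V$, the new factor through $\varphi_1$ and $X_i$ through $\varphi_0$. This action preserves the form and every $X$-submodule, and its image contains that of $X$. So it is a counterexample with a larger group. Hence $\varphi=\varphi_0$, and the composition factors are irreducible for $\Lie H$, as required.

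Otherwise $p=5$, $\dim V\le169$, and there is a composition factor $L(\mu)$ with $\mu^\circ$ listed in Lemma \ref{digits}. By dimension $\mu=\mu^\circ$, and Lemma \ref{top}(i) excludes $A_5$. Suppose that some composition factor $L(\eta)$ has $\eta'\ne0$. By dimension, $\eta^\circ\in\{0,\om_1\}$ for $G_2$, $\eta^\circ=0$ for $B_3$, and $\eta^\circ\in\{0,\om_1,\om_2,\om_3\}$ for $C_3$. By linkage, $\eta^\circ+\rho$ and $\mu+\rho$ are conjugate under the Weyl group modulo $5$ times the weight lattice. This leaves only $(H,\mu)=(G_2,2\om_2)$ and $(C_3,4\om_1)$. In these cases $V(\mu)$ is irreducible, so $L(\mu)$ has a non-split extension with a composition factor $L(\zeta)$ where $\zeta\succ\mu$. Dimension and linkage force $\zeta^\circ=0$, so $\mu=\zeta-\alpha_j$ by Lemma \ref{ext}. But no $\mu+\alpha_j$ is divisible by $5$.

\medskip\emph{Step 4: the dimension bound.} Let $Y$ be the product of those $X_i$ for which $u_i$ has order $q$, let $Z$ be the product of the others, and write $u=u_Yu_Z$. Take a weight $\mu$ of $Y$ with $\sigma(\mu)$ maximal, and take $\nu$ as in Lemma \ref{top}(ii). We claim that
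\begin{equation}\label{key}
\dim L(\mu)+2\dim L(\nu)\le\min\{b(q),\beta(\mu)\}.
\end{equation}
The bound $b(q)$ is clear. Let $d$ be the largest block size of $u$. Then $(u_Y-1)^a(u_Z-1)^c\ne0$ for some $a,c$ with $a+c=d-1$ and $c<q/p$. With respect to a Borel subgroup containing $u_Y$, the operator $u_Y-1$ raises $\sigma$ by at least $2$. So the $Y$-module $(u_Z-1)^cV$ has a composition factor $L(\eta)$ with $\sigma(\eta)\ge a$. This factor occurs at least $c+1$ times in $V$, since each quotient $(u_Z-1)^jV/(u_Z-1)^{j+1}V$ maps onto the next.

Put $x=\sigma(\eta)+c+2$ and $s=\sigma(\mu)+2$, so that $\dim V\le x^2/4$. If $x\le s$, we are done. Otherwise $\eta\ne0$ by \eqref{order}. As $\eta$ is restricted, $\dim L(\eta)\ge\sigma(\eta)+1\ge x/2$, again by \eqref{order}. Hence
\[
\dim V\le\frac{s^2}4+(x-s)\frac{x+s}{4}\le\beta(\mu)+(x-s)\dim L(\eta).
\]
Deleting $x-s$ copies of $L(\eta)$ from the composition factors leaves at least $1+\sigma(\mu)-\sigma(\eta)$ copies. This is at least one, and at least three if $\eta\in\{\nu,\nu^*\}$. So \eqref{key} follows from Lemma \ref{top}(ii).

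\medskip\emph{Step 5: conclusion.} The module $V(\mu)$ is reducible. So for some factor $H$ of $Y$, the component $\lambda$ of $\mu$ has $V(\lambda)$ reducible. Put $D=\dim L(\lambda)$, $\sigma_1=\sigma(\lambda)$ and $\sigma_2=\sigma(\mu)-\sigma_1$. By \eqref{key},
\begin{equation}\label{product}
D(\sigma_2+1)<\tfrac14\min\{q+1,\ \sigma_1+\sigma_2+2\}^2.
\end{equation}
Suppose that $\sigma_2>0$, so that $\sigma_2\ge5$ by \eqref{order}. The four tabulated cases of Proposition \ref{weyl} have $6D>169$, so they do not occur. Hence $D>(\sigma_1+2)^2/8$. Weights with $\langle\lambda,\theta^\vee\rangle\le1$ have irreducible Weyl modules for $p\geq5$, so $\sigma_1\ge\sigma(\theta)\ge2h-4\ge8$.

If $\sigma_2\ge\sigma_1$, then \eqref{product} gives $D<(q+1)/2$, and so $D<q/2$. This contradicts $D>(h-1)^2/2\ge q/2$. If $5\le\sigma_2<\sigma_1$, then convexity of $(\sigma_1+\sigma_2+2)^2/(\sigma_2+1)$ in $\sigma_2$ gives
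\[
D<\max\{(\sigma_1+7)^2/24,\ \sigma_1+1\}\le(\sigma_1+2)^2/8,
\]
again a contradiction.

So $\sigma_2=0$, and $\lambda$ is a maximal weight of $H$ on $V$. The tabulated cases of Proposition \ref{weyl} violate \eqref{key}, so $(H,\lambda)$ is standard. By Proposition \ref{core} and Lemmas \ref{top}(iii) and \ref{tensor}, $u$ is not multiplicity-free on $V$. This is the final contradiction.
\end{proof}

\section{Distinguished unipotent elements in non-$G$-cr subgroups}

We need two lemmas on exceptional groups. The first follows the cohomological method of \cite{LS96,Ste,LT}, where non-$G$-cr subgroups of these types are studied.

\begin{lemma}\label{noncr}
Let $G$ be exceptional, and let $H<G$ be a simple non-$G$-cr subgroup with Coxeter number greater than $p$. Then $p=3$, $G=E_8$, and one of the following holds:
\begin{enumerate}
\item[\rm(i)] $H$ has type $C_3$ and has a central involution;
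\item[\rm(ii)] $H$ has type $G_2$ and centralizes no non-trivial torus. It lies in a parabolic subgroup with Levi factor of type $D_7$, and acts on the natural module of that factor as $L(\om_1)^{\tau^i}\perp L(\om_1)^{\tau^{i+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=QL$ be any parabolic subgroup minimal subject to containing $H$. The image of $H$ in $L$ is $L$-irreducible.

If $H$ has rank at least $3$, then $(G,H,p)=(E_8,C_3,3)$ by \cite[Theorem 1]{LT}. The groups $E_6$ and $E_7$ have no irreducible subgroup $C_3$ \cite[Tables 8.2, 8.3]{LS96}. So by \cite{Lub}, either $L$ has type $A_5$, or it has type $D_7$ with natural module $L(\om_2)\perp K$. The centre of $\Sp_6$ acts non-trivially on the natural module in the first case. In the second it does so on a half-spin module, which has the weight $2\ep_1+\ep_2$. This gives (i).

Otherwise $(H,p)$ is $(C_2,3)$, $(G_2,3)$ or $(G_2,5)$. The group $Q$ is filtered by irreducible $L$-modules of dimension at most $64$ \cite{ABS}, and one of them has an $H$-composition factor $L(\mu)$ with non-zero first cohomology. For $(G_2,5)$ there is no such module, by Lemma \ref{ext} and \cite{Lub}. For $(C_2,3)$ the same references leave only twists of $L(4\om_1+\om_2)$, of dimension $64$. For $(G_2,3)$ its dimension is $49$.

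Modules of dimension at least $49$ occur only for $G=E_8$ and $L$ of type $A_7$, $E_6A_1$, $E_7$ or $D_7$, in dimensions $56,54,56,64$. The first two types have no irreducible subgroup of the type of $H$. The module for $E_7$ is symplectic, so cannot have a single $49$-dimensional composition factor. Thus $L$ has type $D_7$. An irreducible $C_2$ in $D_7$ acts on the natural module as a twist of $L(2\om_2)$. On a half-spin module it then has highest weight a twist of $3\om_1+\om_2$, so this case does not arise.

Hence $H=G_2$, the natural module is $L(\om_1)^{\tau^i}\perp L(\om_1)^{\tau^j}$ with $i<j$, and the half-spin module is $(K\oplus L(\om_1)^{\tau^i})\otimes(K\oplus L(\om_1)^{\tau^j})$. So $j=i+1$. If $H$ lay in a proper Levi subgroup, it would be reducible there, and we could choose $L$ of semisimple rank at most $6$. This proves (ii).
\end{proof}

\begin{lemma}\label{G2}
In case {\rm(ii)} of Lemma \ref{noncr}, the regular unipotent elements of $H$ are not distinguished in $G$.
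\end{lemma}

\begin{proof}
Let $a,b$ be the short and long simple roots of $H$, and take $u=x_a(1)x_b(1)$. We may assume that the maximal torus $S$ of $H$ lies in $L$. Choose coordinates in which $L$ has roots $\pm\ep_j\pm\ep_k$ with $j,k\le7$. The roots of $Q$ are $\ep_8\pm\ep_j$ and those of the form $\frac12(\pm\ep_1\pm\dots\pm\ep_7+\ep_8)$. Only the rays spanned by $a$ and $b$ matter below, and $\tau$ permutes these, so we may take $i=0$. The restrictions to $S$ are then
\[
(\ep_1,\ep_3,\ep_5)=(2a+b,\ a+b,\ a),\quad(\ep_2,\ep_4,\ep_6)=(3a+2b,\ 3a+b,\ b),\quad\ep_7=\ep_8=0.
\]
Let $\lambda$ be the cocharacter with values $(6,7,4,5,2,2,0,6)$ on $\ep_1,\dots,\ep_8$. Let $U$ be generated by the root subgroups of $\lambda$-weight at least $2$. We claim that $u\in U$.

The $L$-components of $x_a(1)$ and $x_b(1)$ involve only roots $\ep_j\pm\ep_k$ with $j<k$, where $j,k$ both lie in $\{1,3,5,7\}$ or both in $\{2,4,6,7\}$. These have $\lambda$-weight at least $2$. By $S$-equivariance, the $Q$-components involve only roots that restrict to a positive multiple of $a$ or $b$. Among the $\ep_8\pm\ep_j$ these are $\ep_8+\ep_5$ and $\ep_8+\ep_6$, of weight $8$. Any other root of $Q$ restricts to $s+t$, where $s$ and $t$ are the restrictions of $\frac12(\pm\ep_1\pm\ep_3\pm\ep_5)$ and $\frac12(\pm\ep_2\pm\ep_4\pm\ep_6)$. Thus $s$ is zero or a short root, and $t$ is zero or a long root. The pairs for which $s+t$ is a positive multiple of $a$ or $b$ are
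\[
(a,0),\ (0,b),\ (a+b,-b),\ (2a+b,-b),\ (-a-b,3a+b),\ (-2a-b,3a+b).
\]
Their $\lambda$-weights are $5,5,5,7,4,2$. This proves the claim.

The Weyl group conjugates $\lambda$ to $(0,0,1,1,2,2,4,12)$, whose values on the simple roots are $(1,0,0,1,0,1,0,2)$. This is the weighted Dynkin diagram of the class $E_6(a_1)A_1$, so that class meets $U$. The $\lambda$-weight spaces of $\Lie G$ in degrees $0$ and $1$ have dimensions $16$ and $14$. So the union of the conjugates of $U$ is irreducible of dimension at most $248-30$.

We now use \cite[Table 22.1.1]{LS12} for $p=3$. The classes $E_6(a_1)A_1$ and $A_6$ have centralizers of dimensions $30$ and $38$, and each distinguished class has centralizer of dimension at most $30$ or equal to $40$. It follows that either $u$ lies in the non-distinguished class $E_6(a_1)A_1$, or $\dim C_G(u)>30$. The image of $u$ in $L$ has Jordan form $J_7\oplus J_7$, so lies in the class $A_6$. It belongs to the closure of the class of $u$, whence $\dim C_G(u)\le38$. So $u$ is not distinguished.
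\end{proof}

We can now prove the main theorem, whose statement we recall.

\begin{main}
For odd $p$, a connected reductive subgroup $X<G$ containing a distinguished unipotent element $u$ of $G$ is $G$-irreducible, except precisely when $p=3$ and $(G,X,u)$ is as described in {\rm(i)} and {\rm(ii)} of the introduction.
\end{main}

\begin{proof}
The subgroups described stabilize a singular line in $V_0$, so are not $G$-irreducible. For the converse, note that $X$ is semisimple, since its central torus centralizes $u$. In type $A$ the element $u$ is regular, and \cite{TZ} applies.

Let $G=\Sp(V)$ or $\SO(V)$. By Lemma \ref{bound}, the indecomposable summands of $V$ for $X$ are non-degenerate and pairwise non-isomorphic. If all are irreducible, then no non-zero submodule is totally isotropic, so $X$ is $G$-irreducible. Otherwise, by Theorem \ref{modules}, $p=3$ and $X$ acts on some summand $V_0$ through a factor $X_0=F_4$, as a twist of $T(\om_4)$. The block sizes $15,9,3$ occur on $V_0$, so $G$ is orthogonal and all summands of $V_1=V_0^\perp$ are irreducible.

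Write such a summand as $A\otimes B$, where $A$ is an irreducible $X_0$-module and $B$ is a module for the other factors. By Lemmas \ref{tensor} and \ref{bound}, $A$ is multiplicity-free and $\dim A\le196$. If $A$ is non-trivial, then by \cite{Lub} it is a twist of $L(\om_4)$ or $L(\om_1)$, or it has dimension $196$ and hence block sizes $27,25,\dots,1$. In each case $A$ has a block $J_9$. Then $\dim B=1$ and $J_9$ is repeated on $V$, a contradiction. So $X_0$ acts trivially on $V_1$, and (i) and (ii) follow.

For exceptional $G$ we use induction on $\dim G$. By projection to simple factors, we may assume that the conclusion holds, without exceptions, in every proper connected reductive subgroup of $G$. By Theorem \ref{orderp} we may assume that $u$ has order greater than $p$. By \eqref{order}, some simple factor $H$ of $X$, in which $u$ has a component of order greater than $p$, has Coxeter number greater than $p$. Let $Z$ be the product of the other factors. Suppose that $X$ lies in a proper parabolic subgroup $P$, and write $P_\lambda$ for the parabolic subgroup defined by a cocharacter $\lambda$.

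If $H$ is $G$-cr, then $C=C_G(H)^\circ$ is reductive \cite[Proposition 3.12]{BMR05}, and $P=P_\lambda$ for a cocharacter $\lambda$ of $C$. The component of $u$ in $Z$ is distinguished in $C$, so $Z$ is $C$-irreducible. Since $Z\le P_\lambda\cap C$, the cocharacter $\lambda$ is central in $C$. Then it centralizes $u$, a contradiction.

So $H$ is as in Lemma \ref{noncr}. In case (i), let $z$ be its central involution. Then $X$ lies in the proper reductive subgroup $C=C_G(z)^\circ$, and is $C$-irreducible. A maximal torus of $P$ contains $z$, so again $P=P_\lambda$ for a cocharacter $\lambda$ of $C$, and we get the same contradiction. In case (ii) we have $Z=1$, and $u$ has order $9$, so is regular in $H$. This contradicts Lemma \ref{G2}.
\end{proof}

\section{Further examples}

Theorem \ref{main} tells us exactly which groups admit an exception.

\begin{cor}
Let $p$ be odd. The group $G$ has a connected reductive subgroup that contains a distinguished unipotent element and is not $G$-irreducible if and only if $p=3$ and $G$ is isogenous to $\SO_n$, where $n\ge27$ and $n\notin\{29,30,31,36,37,42\}$.
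\end{cor}

\begin{proof}
By Theorem \ref{main}, it is necessary that $n-27$ be a sum of distinct odd positive integers other than $3,9,15$. This is also sufficient, since we can take $X_1=\SO(V_1)$. The non-negative integers that are not such sums are $2,3,4,9,10,15$.
\end{proof}

\begin{remark}\label{two}
For $p=2$, Korhonen \cite[Section 7]{Kor} gives the exceptions $B_{l-1}<C_l$ for all $l\geq2$, as well as $G_2<C_4$ and $E_7<C_{67}$. A distinguished element may then have repeated Jordan blocks, so Lemma \ref{bound} no longer applies. We have not determined the exceptions in characteristic two.
\end{remark}

\end{document}
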